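\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\feas}{Feas}
\DeclareMathOperator{\opt}{Opt}
\DeclareMathOperator{\sol}{Sol}
\DeclareMathOperator{\blp}{BLP}
\DeclareMathOperator{\VCSP}{VCSP}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tup}[1]{\mathbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\title{Local consistency and the basic LP relaxation for valued CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study convex relaxations that solve valued constraint satisfaction problems
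exactly. Thapper and \v{Z}ivn\'y proved that the Sherali-Adams relaxation with
parameters $(2,3)$ is exact for every valued constraint language whose support
clone satisfies the bounded width condition. We show that, for the same
languages, the basic linear programming relaxation is already exact once the
feasible tuples have been made locally consistent. Kozik's $pq$-consistency
suffices, and hence so does singleton arc consistency, whereas arc consistency
does not. As a consequence, the basic semidefinite programming relaxation is
exact for a finite valued constraint language if, and only if, its support
clone satisfies the bounded width condition.
\end{abstract}

\section{Introduction}

In the \emph{constraint satisfaction problem} (CSP), one looks for a labelling
of a set of variables that satisfies a given list of constraints. Since the
work of Feder and Vardi~\cite{FV98}, the problem has mostly been studied by
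fixing a constraint language, the set of relations from which the constraints
are drawn.

The languages for which local propagation decides satisfiability are said to
have \emph{bounded width}. They are characterised by an algebraic property, the
\emph{bounded width condition} (BWC)~\cite{LZ07,MM08,BK14}. The amount of
propagation known to suffice has since decreased, first to
$(2,3)$-minimality~\cite{Barto16}, and then, in the work of
Kozik~\cite{Kozik16,Kozik21}, to singleton arc consistency and the still weaker
\emph{$pq$-consistency}.

The \emph{valued constraint satisfaction problem} (VCSP) adds optimisation.
Each constraint assigns a rational cost or $\infty$ to every tuple of labels,
and the total cost is to be minimised. Its simplest linear programming
relaxation is the \emph{basic LP} (BLP), whose size is linear in that of the
instance. The languages for which the BLP is exact are known~\cite{KTZ15} and
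include all tractable finite-valued languages~\cite{TZ16}. In the presence of
infinite costs the BLP is weak: it does not detect that an odd cycle has no
$2$-colouring.

Two general remedies are known. The first is to enlarge the linear program.
Thapper and \v{Z}ivn\'y~\cite{TZ15} proved that the Sherali-Adams
relaxation~\cite{SA90} with parameters $(2,3)$, which has a distribution for
every triple of variables, is exact whenever the support clone of the language
satisfies the BWC. They later showed that the BWC is necessary for exactness at
any constant level of the Sherali-Adams~\cite{TZ17} or Lasserre~\cite{TZ18}
hierarchy. The second remedy is to prune the instance. Kolmogorov, Krokhin, and
Rol\'inek~\cite{KKR17} proved that, for languages with a cyclic fractional
polymorphism, the BLP becomes exact after deleting every label that occurs in
no feasible assignment. This pruning is global, and it is carried out by
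solving one CSP instance for each variable and label.

For languages satisfying the BWC, one may hope that the local propagation
used to decide feasibility is all the help the BLP needs.

\subsection{Contributions}

We prove that this is the case. Our main result, Theorem~\ref{thm:main}, says
the following.
\begin{quote}
\emph{Suppose that the support clone of $\Gamma$ satisfies the BWC, and let $I$
be an instance of $\VCSP(\Gamma)$. Then every BLP solution whose support is
contained in a $pq$-consistent subinstance of $I$ costs at least the optimum
of $I$.}
\end{quote}
The support of a Sherali-Adams $(2,3)$ solution is $pq$-consistent, so this
contains the main theorem of~\cite{TZ15}. It shows that the only role of the
distributions on pairs and triples is to rule out some labels. For languages
satisfying the BWC it also strengthens the theorem of~\cite{KKR17}, since a
$pq$-consistent instance may have labels that occur in no feasible assignment
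(Example~\ref{ex:nand}).

We derive two consequences. First, the optimum can be computed by establishing
singleton arc consistency, ignoring all finite costs, and then solving a single
LP of linear size (Corollary~\ref{cor:alg}). Arc consistency is not enough,
even when it decides feasibility (Example~\ref{ex:swap}). Second, the
\emph{basic semidefinite programming relaxation} is exact precisely for the
languages satisfying the BWC (Theorem~\ref{thm:char}). Thus, for exact
solvability, every constant level of the Lasserre hierarchy is matched by the
basic SDP. For ordinary CSPs, the sufficiency of the BWC for the basic SDP is
due to Barto and Kozik~\cite{BK16}.

As in~\cite{KKR17}, the proof passes to the \emph{lifted language}
of~\cite{KRT15}, in which every variable has its own operations. The key new
step is that the core of the lifted language of a $pq$-consistent instance has
a near-unanimity operation, even when $\Gamma$ has none
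(Proposition~\ref{prop:nu}). We use this operation to construct secondary
objectives, which select an optimal BLP solution whose support is again
$pq$-consistent. Kozik's theorem~\cite{Kozik21} is used throughout.

\section{Preliminaries}

\subsection{Valued CSPs}

Fix a finite set $D$ of \emph{labels}. A \emph{weighted relation} is a map
$\phi\colon D^r\to\mathbb{Q}\cup\{\infty\}$, and $\feas(\phi)$ is the set of
tuples on which it is finite. A \emph{valued constraint language} $\Gamma$ is a
set of weighted relations. An instance of $\VCSP(\Gamma)$ is a finite sum
$I=\sum_i\phi_i(\tup{x}_i)$, where $\phi_i\in\Gamma$ and the \emph{scope}
$\tup{x}_i$ is a tuple of variables from a finite set $V$. We write $I(\sigma)$
for the cost of $\sigma\colon V\to D$ and $\min(I)$ for the least cost. The
$j$th entry of a tuple $\tup{t}$ is $\tup{t}[j]$.

A \emph{CSP instance} $X$ has finitely many variables, a finite non-empty
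domain $A_x$ for each variable $x$, and finitely many constraints
$(\tup{x}_i,R_i)$ with $R_i\subseteq\prod_jA_{\tup{x}_i[j]}$. Its set of
solutions is $\sol(X)$. It is a \emph{subinstance} of $I$ if it has the
variables and scopes of $I$, and $A_x\subseteq D$ and
$R_i\subseteq\feas(\phi_i)$ for all $x$ and $i$.

\begin{definition}
Let $X$ be a subinstance of $I$. A \emph{BLP solution} $\lambda$ in $X$
consists of probability distributions $\lambda_i$ on $R_i$ and $\mu_x$ on $A_x$
such that the $j$th marginal of $\lambda_i$ is $\mu_{\tup{x}_i[j]}$ for all $i$
and $j$. Its cost is $\sum_i\E_{\tup{t}\sim\lambda_i}\phi_i(\tup{t})$. We
denote the least cost by $\blp(I,X)$, which is $\infty$ if there is no BLP
solution. The \emph{support} of $\lambda$ is the subinstance formed by the
labels and tuples of positive probability.
\end{definition}

\begin{lemma}\label{lem:slack}
If $\lambda$ is an optimal BLP solution in $X$ and $\sigma$ is a solution to
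its support, then $I(\sigma)=\blp(I,X)$.
\end{lemma}

\begin{proof}
View $\sigma$ as a BLP solution. For small $\varepsilon>0$, we can write
$\lambda=\varepsilon\sigma+(1-\varepsilon)\lambda'$ with $\lambda'$ a BLP
solution in $X$. Both $\sigma$ and $\lambda'$ must then be optimal.
\end{proof}

\subsection{Operations and Clones}

Operations are applied to tuples coordinatewise. A \emph{clone} is a
composition-closed set of operations that includes the projections. An
operation $f$ is \emph{idempotent} if $f(y,\dots,y)=y$, and \emph{cyclic} if it
has arity at least two and is invariant under cyclic shifts of its arguments.
It is a \emph{weak near-unanimity} (WNU) operation if
\[
f(z,y,\dots,y)=f(y,z,y,\dots,y)=\dots=f(y,\dots,y,z)
\]
for all $y,z$; we do not require idempotency. It is a \emph{near-unanimity}
(NU) operation if it has arity at least three and this common value is always
$y$.

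\begin{definition}[BWC]
A clone satisfies the \emph{bounded width condition} if it has an $m$-ary WNU
operation for every sufficiently large $m$.
\end{definition}

Adding dummy arguments shows that a clone with an NU operation satisfies the
BWC.

An $m$-ary \emph{fractional polymorphism} of $\Gamma$ is a probability
distribution $\omega$ on the $m$-ary operations on $D$ such that
\begin{equation}\label{eq:fpol}
\E_{f\sim\omega}\phi(f(\tup{t}_1,\dots,\tup{t}_m))\ \le\
\frac1m\sum_{j=1}^m\phi(\tup{t}_j)
\end{equation}
for all $\phi\in\Gamma$ and $\tup{t}_1,\dots,\tup{t}_m\in\feas(\phi)$. A
function $\phi$ satisfying~(\ref{eq:fpol}) is \emph{improved} by $\omega$. The
operations that have positive probability in some fractional polymorphism form
the \emph{support clone} $\supp(\Gamma)$~\cite{TZ15,TZ17}.

We need the following results from universal algebra.

\begin{theorem}\label{thm:alg}
Let $C$ be a clone of idempotent operations on a finite set $A$.
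\begin{enumerate}[(a)]
\item \textup{(\cite{MM08}; see \cite[Theorem~4.15]{Zhuk21})} If $C$ violates
the BWC, then some subalgebra of $(A;C)$ has a quotient $M$ with $|M|\ge2$ and
an Abelian group structure on which every $f\in C$ acts as
$(y_1,\dots,y_m)\mapsto\sum_jr_jy_j$ for some endomorphisms $r_j$.
\item \textup{(\cite{BK12})} If $C$ satisfies the BWC, then it has cyclic
operations of all prime arities greater than $|A|$.
\item \textup{(\cite{MMM12,BIMMVW10})} If $C$ satisfies the BWC and has no NU
operation, then there are sets $\emptyset\ne B\subsetneq E\subseteq A$, closed
under $C$, such that every $f\in C$ satisfies
$f(E,\dots,E,B,E,\dots,E)\subseteq B$ for some position of $B$.
\end{enumerate}
\end{theorem}

The pair in (c) is a \emph{cube term blocker}. If there is none, then the
algebra has a cube term~\cite{MMM12}, so its variety is congruence
modular~\cite{BIMMVW10}. The BWC makes the variety congruence
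meet-semidistributive~\cite{MM08}, and hence congruence distributive. A cube
term then yields an NU term~\cite{BIMMVW10}.

Let $u$ be an idempotent operation and let $B\subseteq A$ be sets closed under
$u$. We say that $B$ \emph{absorbs} $A$ (with respect to $u$) if
$u(B,\dots,B,A,B,\dots,B)\subseteq B$ for every position of $A$.

\begin{theorem}[\cite{BKW12}]\label{thm:diag}
Let $u$ be an idempotent operation on a finite set $A$, and let
$Q'\subseteq Q\subseteq A^n$. Suppose that $Q'$ absorbs $Q$, that $Q'$ projects
onto $A$ in every coordinate, and that $Q$ contains all constant tuples. Then
$Q'$ contains a constant tuple.
\end{theorem}

We also use the Baker-Pixley theorem~\cite{BP75}: a relation closed under a
$k$-ary NU operation contains a tuple $\tup{t}$ provided that, on each set of
at most $k-1$ coordinates, $\tup{t}$ agrees with some tuple of the relation.

\subsection{Local Consistency}

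A CSP instance $X$ is \emph{arc consistent} if each $R_i$ projects onto the
whole domain in every coordinate. A \emph{step} from $x$ to $y$ consists of a
constraint and two distinct positions of its scope, holding $x$ and $y$. A
\emph{pattern} is a possibly empty sequence of steps, each starting at the
variable where the previous one ends. It is \emph{closed} if it ends where it
starts. We write $p+q$ for concatenation and $jp$ for $j$ copies of $p$.

A \emph{realisation} of a pattern chooses a tuple from the relation of each
step, so that the last label of each step is the first label of the next. For a
set $B$ of labels, $B+p$ is the set of labels at which realisations starting in
$B$ end. A closed pattern $p$ at $x$ is \emph{reflexive} if $a\in\{a\}+p$ for
all $a\in A_x$.

\begin{definition}
An arc consistent instance is \emph{cycle-consistent} if all closed patterns
are reflexive. It is \emph{$pq$-consistent}, or simply \emph{consistent}, if
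for every variable $x$, all closed patterns $p,q$ at $x$, and every $a\in A_x$,
there is $j\ge0$ with $a\in\{a\}+j(p+q)+p$.
\end{definition}

Cycle-consistent instances are clearly consistent.

\begin{example}\label{ex:nand}
On the domain $\{0,1\}$, take the constraints $z\le x_1$, $z\le x_2$,
$z\le x_3$, and $(x_1,x_2,x_3)\ne(1,1,1)$. Every step can lead from $0$ to $0$
and from $1$ to $1$, so the instance is cycle-consistent. No solution has
$z=1$.
\end{example}

Throughout, $N$ is a positive integer such that $P^N\circ P^N=P^N$ for every
binary relation $P$ on any of the domains under consideration.

\begin{lemma}\label{lem:N}
An arc consistent instance is consistent if, and only if, $N(p+q)+p$ is
reflexive for all closed patterns $p,q$ at a common variable. In that case $Np$
is reflexive for every closed pattern $p$.
\end{lemma}

\begin{proof}
Sufficiency is immediate. In a consistent instance, the definition applied to
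$Np$ and the empty pattern shows that $Np$ is reflexive. Applied to $p$ and
$q+(N-1)(p+q)$, it gives
$a\in\{a\}+jN(p+q)+p\subseteq\{a\}+N(p+q)+p$.
\end{proof}

An $m$-ary \emph{polymorphism} of $X$ is a family $f=(f_x)$ of operations
$f_x\colon A_x^m\to A_x$ that preserves every $R_i$. Different variables may
use different operations; we omit the subscript when it is clear. The
polymorphisms of $X$ form a clone on $\prod_xA_x$.

\begin{theorem}[Kozik~\cite{Kozik21}]\label{thm:kozik}
A consistent instance whose idempotent polymorphisms satisfy the BWC has a
solution.\footnote{To obtain this form from the statement for a single algebra,
replace every domain by $\prod_xA_x$ and every relation by its preimage.
Repeated variables in a scope can be removed using equality constraints.
Neither change affects consistency.}
\end{theorem}

A \emph{retraction} of $X$ is a unary polymorphism $e$ with $e\circ e=e$. The
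instance $e(X)$ has domains $e(A_x)$ and relations $e(R_i)$, and it is
consistent if $X$ is. For each polymorphism $f$ of $X$, the operation
$e\circ f$ restricts to a polymorphism of $e(X)$, which is idempotent if $f$ is
and WNU if $f$ is.

An \emph{$X$-instance} is a CSP instance in which every variable has a
\emph{sort} $x$, a variable of $X$, and the domain $A_x$, and every constraint
applies some $R_i$ to variables of sorts $\tup{x}_i$. Polymorphisms of $X$ act
on it sort by sort. Its patterns project to patterns of $X$ with the same
realisations, so it is consistent if $X$ is. An \emph{$X$-tree} is an
$X$-instance whose variable-constraint incidence multigraph is a tree. For a
family of sets $Z_x\subseteq A_x$, let $X[Z]$ be the restriction of $X$ to
these sets. The following is standard.

\begin{lemma}[\cite{FV98}]\label{lem:tree}
There are non-empty sets $B_x\subseteq Z_x$ with $X[B]$ arc consistent if, and
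only if, every $X$-tree has a solution with labels in $Z$. The largest such
family is obtained from $Z$ by repeatedly replacing a set with a projection of
a restricted relation.
\end{lemma}

\subsection{Lifted Languages and Cores}

Let $X$ be a subinstance of $I$. The \emph{lifted language} $L=L(I,X)$ consists
of the restrictions of the $\phi_i$ to the $R_i$. An \emph{$L$-instance} $K$ is
an $X$-instance with a non-negative rational weight on each constraint. The
cost of a solution is the weighted sum of the corresponding values of the
$\phi_i$, and $\opt(K)\subseteq\sol(K)$ is the set of solutions of least cost.
Constraints of weight zero must still be satisfied.

A fractional polymorphism of $L$ is a distribution on the $m$-ary polymorphisms
of $X$ that improves every function in $L$. We define $\supp(L)$ accordingly,
and call $L$ a \emph{core} if all unary members of $\supp(L)$ are bijections.
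The next lemma is the many-sorted form of~\cite[Lemma~2]{TZ15}.

\begin{lemma}\label{lem:indicator}
For each $m$ there is an $L$-instance $K_m$, on the variables $(x,\tup{a})$
with $\tup{a}\in A_x^m$, whose solutions are the $m$-ary polymorphisms of $X$
and whose optimal solutions are the $m$-ary members of $\supp(L)$. A
polymorphism of $X$ lies in $\supp(L)$ if, and only if, it preserves $\opt(K)$
for every $L$-instance $K$. In particular, $\supp(L)$ is a clone.
\end{lemma}

\begin{proof}
For all $i$ and $\tup{t}_1,\dots,\tup{t}_m\in R_i$, include the constraint
saying that an assignment $g$ satisfies $g(\tup{t}_1,\dots,\tup{t}_m)\in R_i$.
For a polymorphism $g$, let $\Delta(g)$ be the vector, indexed by these
constraints, with entries
$\phi_i(g(\tup{t}_1,\dots,\tup{t}_m))-\frac1m\sum_j\phi_i(\tup{t}_j)$.

If $f\notin\supp(L)$, then no $\omega\ge0$ with $\omega(f)>0$ satisfies
$\sum_g\omega(g)\Delta(g)\le0$. By Farkas' lemma, there is a rational
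$z_f\ge0$ with $z_f\cdot\Delta(g)\ge0$ for all $g$ and $z_f\cdot\Delta(f)>0$.
Use the sum $z$ of these vectors as the weights. Up to an additive constant,
the cost of $g$ is $z\cdot\Delta(g)\ge0$. This is positive outside $\supp(L)$.
It is zero on $\supp(L)$, since its expectation under a fractional polymorphism
is at most zero.

By~(\ref{eq:fpol}), members of $\supp(L)$ preserve every $\opt(K)$. Conversely,
the projections lie in $\opt(K_m)$, because their uniform distribution is a
fractional polymorphism. Applying $f$ to the projections gives $f$, so an
$m$-ary $f$ that preserves $\opt(K_m)$ belongs to it.
\end{proof}

\begin{lemma}\label{lem:core}
Suppose that $X$ is consistent and $\supp(L(I,X))$ satisfies the BWC. Then $X$
contains a subinstance $X'$ with the same two properties such that $L(I,X')$ is
a core and $\blp(I,X')=\blp(I,X)$.
\end{lemma}

\begin{proof}
If $L=L(I,X)$ is not a core, then a power of a non-bijective unary member of
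$\supp(L)$ is a non-bijective retraction $e\in\supp(L)$. Let $\omega$ be a
fractional polymorphism with $\omega(e)>0$, and let $\lambda$ be an optimal BLP
solution, if one exists. The images $g(\lambda)$ for $g\sim\omega$ are BLP
solutions whose expected cost is at most that of $\lambda$, so all of them are
optimal. Hence $\blp(I,e(X))=\blp(I,X)$.

For an $L$-instance $K$, the optimal solutions of its restriction to $e(X)$
form the set $e(\opt(K))\subseteq\opt(K)$. This set is preserved by $e\circ f$
for every $f\in\supp(L)$. By Lemma~\ref{lem:indicator}, $\supp(L(I,e(X)))$
satisfies the BWC. Replace $X$ by $e(X)$ and repeat.
\end{proof}

Let $L$ be a core whose support clone satisfies the BWC. The unary members of
$\supp(L)$ form a group, which we denote by $G$. We denote the clone of
idempotent members by $C$. Composing $f\in\supp(L)$ with the inverse of
$y\mapsto f(y,\dots,y)$ makes it idempotent, so $C$ satisfies the BWC too. The
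following is essentially due to Kozik and Ochremiak~\cite{KO15}.

\begin{lemma}\label{lem:cyclic}
Such a language $L$ has fractional polymorphisms of arbitrarily large arity
that are supported on cyclic operations.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:alg}(b), for arbitrarily large $m$ there are an $m$-ary
cyclic $c$ and a fractional polymorphism $\omega_0$ with $\omega_0(c)>0$.
Choose an $m$-ary fractional polymorphism $\omega$ that maximises the
probability of the cyclic operations. Draw $f\sim\omega$ and $g\sim\omega_0$
independently, and apply $g$ to the $m$ cyclic shifts of $f$. This defines a
fractional polymorphism, and the outcome is cyclic whenever $f$ is cyclic or
$g=c$. By maximality, $f$ is cyclic with probability one.
\end{proof}

\section{The Basic LP on Consistent Instances}

This section is devoted to the proof of our main result.

\begin{theorem}\label{thm:main}
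Let $\Gamma$ be a valued constraint language such that $\supp(\Gamma)$
satisfies the BWC. Let $I$ be an instance of $\VCSP(\Gamma)$ and let $X$ be a
$pq$-consistent subinstance of $I$. Then
\[
\min(I)\ \le\ \blp(I,X).
\]
Equality holds if every feasible assignment of $I$ is a solution to $X$.
\end{theorem}

We first find an NU operation in the core of the lifted language. We then use
it to connect solutions to one another, and finally to round the BLP.

\subsection{Cores Have Near-Unanimity Operations}

We start with a refinement of Theorem~\ref{thm:kozik}. The set $B$ below need
not be closed under all polymorphisms.

\begin{lemma}\label{lem:ideal}
Let $Y$ be a consistent instance whose idempotent polymorphisms satisfy the
BWC, and let $s$ be a binary idempotent polymorphism of $Y$. Let $v$ be a
variable with domain $U$, and let $\emptyset\ne B\subseteq U$ satisfy
$s(B,U)\cup s(U,B)\subseteq B$. Then $Y$ has a solution that maps $v$ into $B$.
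\end{lemma}

\begin{proof}
Let $R=(B\times U)\cup(U\times B)$. Take two disjoint copies of $Y$ and join
the two copies of $v$ by the constraint $R$. It suffices to show that
Theorem~\ref{thm:kozik} applies to the resulting instance.

The instance is arc consistent. A closed pattern that uses the new constraint
contains two consecutive crossings of it, separated by a closed pattern at $v$
in one copy of $Y$. Let $P$ be the set of pairs of end labels of the
realisations of this inner pattern. For $b\in B$, it contains pairs $(b,y)$ and
$(y',b)$, and hence $(s(b,y'),s(y,b))\in B^2$. Thus $R\circ P\circ R=U^2$, and
the whole pattern can lead from any label to any label. Closed patterns that
avoid the new constraint stay in one copy of $Y$. Consistency follows.

Let $C'$ be the clone of idempotent polymorphisms of $Y$ that preserve $R$ at
$v$. We must show that $C'$ satisfies the BWC. For every idempotent
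polymorphism $w$ of $Y$, the operations
\begin{equation}\label{eq:two}
s(w(y_1,\dots,y_m),z)\qquad\text{and}\qquad s(z,w(y_1,\dots,y_m))
\end{equation}
take a value in $B$ whenever $z\in B$, so they lie in $C'$. In particular,
$s\in C'$.

Suppose that $C'$ violates the BWC, and take $M$ from Theorem~\ref{thm:alg}(a).
Then $s$ acts on $M$ as $\alpha y+\beta z$, where $\alpha+\beta$ is the
identity. Let $w$ be a WNU operation whose arity $m$ is divisible by $|M|$. The
first operation in~(\ref{eq:two}) acts as $\sum_jr_jy_j+rz$, and the WNU
identities force $r_1=\dots=r_m$. Identifying the $y_j$ gives $\alpha=mr_1=0$.
The second operation similarly gives $\beta=0$. This contradicts $|M|\ge2$.
\end{proof}

For the rest of this subsection, $X$ is consistent and $L=L(I,X)$ is a core
whose support clone satisfies the BWC. Recall that $\sol(K_1)$ is the set of
unary polymorphisms of $X$ and that $\opt(K_1)=G$. Polymorphisms act on
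$\sol(K_1)$ pointwise.

\begin{lemma}\label{lem:identity}
There is $T\in C$ such that $T(\id,\dots,\id,h,\id,\dots,\id)=\id$ for every
$h\in\sol(K_1)$ and every position of $h$.
\end{lemma}

\begin{proof}
Let $\kappa\ge0$ be the cost function of $K_1$ minus its minimum. For an
$m$-ary $\omega$ from Lemma~\ref{lem:cyclic},
\[
\E_{f\sim\omega}\sum_{h\in\sol(K_1)}\kappa(f(\id,\dots,\id,h))\ \le\
\frac1m\sum_{h\in\sol(K_1)}\kappa(h).
\]
For large $m$, the right-hand side is smaller than every positive value of
$\kappa$. Hence some cyclic $f\in\supp(L)$ has $f(\id,\dots,\id,h)\in G$ for
all $h$. After composing with an element of $G$, we may assume that $f\in C$.

Next we find a \emph{pointing operation} on $G$, in the sense of~\cite{BKS15}.
Let $\tup{g}=(g_1,\dots,g_n)$ list every element of $G$ three times, and let
$\tup{g}^{j,g}$ be obtained by changing its $j$th entry to $g\in G$. Put
\[
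Q=\bigl\{\,(t(\tup{g}^{j,g}))_{1\le j\le n,\ g\in G}\ \bigm|\
t\in C\text{ of arity }n\,\bigr\}.
\]
This relation on $G$ is closed under $C$. For any two coordinates and any
$a\in G$, a suitable projection $t$ gives a tuple with the value $a$ in both.
Thus the one-variable instance $Q(y,\dots,y)$ with domain $G$ is
cycle-consistent. By Theorem~\ref{thm:kozik}, there are $t\in C$ and $g_0\in G$
with $t(\tup{g}^{j,g})=g_0$ for all $j$ and $g$.

Using disjoint tuples of arguments $\tup{y}_1,\dots,\tup{y}_n$, define
\[
T(\tup{y}_1,\dots,\tup{y}_n)=
g_0^{-1}\bigl(t(g_1(f(\tup{y}_1)),\dots,g_n(f(\tup{y}_n)))\bigr).
\]
If all arguments but one are $\id$, then the argument of $t$ is some
$\tup{g}^{j,g}$, so the value is $\id$. The case $h=\id$ shows that $T$ is
idempotent.
\end{proof}

\begin{proposition}\label{prop:nu}
The clone $C$ contains an NU operation.
\end{proposition}

\begin{proof}
It suffices to find, for each variable $x$, a member of $C$ that is NU on
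$A_x$. Indeed, for $f,g\in C$, the operation
$f(g(\tup{y}_1),\dots,g(\tup{y}_m))$ is NU on every domain on which $f$ or $g$
is.

Suppose that there is no such member for $x$. Take $B\subsetneq E\subseteq A_x$
from Theorem~\ref{thm:alg}(c). Let $c\in C$ be cyclic, let $T$ be as in
Lemma~\ref{lem:identity}, and put
\[
b(y,z)=c(T(y,\dots,y,z,y,\dots,y),y,\dots,y),
\]
with $z$ in the position that Theorem~\ref{thm:alg}(c) provides for $T$. For
the cyclic operation $c$, every position has the stated property. Therefore
\begin{equation}\label{eq:b}
b(\id,h)=\id\ \text{ for all }h\in\sol(K_1),\qquad
b(B,E)\cup b(E,B)\subseteq B.
\end{equation}

We now apply the semilattice iteration of Bulatov~\cite{Bulatov04}, in the form
given by Brady~\cite{Brady22}. For a binary operation $f$, let
$f^*(y,z)=f(y,f(y,\dots,f(y,z)\dots))$, with $N$ occurrences of $f$. Then
$f^*(y,f^*(y,z))=f^*(y,z)$. Put $d(y,z)=b^*(y,b^*(z,y))$ and $s=d^*$. Both
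properties in~(\ref{eq:b}) pass to $b^*$, $d$, and $s$. If $w=d(y,z)$, then
$b^*(y,w)=w$, and so $d(w,y)=b^*(w,w)=w$. Every value $s(y,z)$ is of the form
$d(y,z')$, so we obtain
\begin{equation}\label{eq:s}
s(y,s(y,z))=s(y,z)=s(s(y,z),y).
\end{equation}

Regard $K_1$ as a CSP instance. For each of its variables $v=(x',a')$, define
$e_v(z)=s(a',z)$. Since $\id$ is a solution, $e$ is a polymorphism of $K_1$,
and by~(\ref{eq:s}) it is a retraction. The instance $Y=e(K_1)$ is consistent,
and its idempotent polymorphisms satisfy the BWC. Every solution $h$ to $Y$
satisfies $h=e(h)=s(\id,h)=\id$.

Choose $a\in E\setminus B$, let $v=(x,a)$, and let $U$ be the domain of $v$ in
$Y$. It contains $a$ and the non-empty set $s(a,B)\subseteq B$.
By~(\ref{eq:s}), the label $a$ is a two-sided neutral element of $e\circ s$ on
$U$. It is therefore also neutral for the idempotent polymorphism
$s'=(e\circ s)^*$ of $Y$. If $y,z\in U$ and $s'(y,z)=a$, then
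\[
y=s'(y,a)=s'(y,s'(y,z))=s'(y,z)=a,
\]
and hence $z=a$ as well. Thus Lemma~\ref{lem:ideal} applies to $s'$ and
$U\setminus\{a\}$. It gives a solution to $Y$ other than $\id$, a
contradiction.
\end{proof}

\subsection{Connecting Solutions}

This subsection involves no costs. Its first two lemmas follow Kozik's
treatment of absorbing subinstances~\cite{Kozik16,Kozik21}. We prove them in
the form that we need.

\begin{lemma}\label{lem:absorb}
Let $Y$ be a CSP instance with an idempotent polymorphism $u$, in which every
label of every variable occurs in a solution. Let $Y'$ be an arc consistent
instance with the same variables and scopes, whose domains and relations absorb
those of $Y$. Then $Y'$ has a solution.
\end{lemma}

\begin{proof}
Let $W$ be a set of variables of $Y$. Call a $Y'$-instance \emph{$W$-good} if
it has at most one variable of each sort in $W$, and deleting these variables
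from its incidence multigraph leaves a forest. We show by induction on $|W|$
that all $W$-good instances have solutions. For $W=\emptyset$ this follows from
arc consistency. When $W$ contains all variables, it proves the lemma.

Let $w\notin W$ and let $K$ be $(W\cup\{w\})$-good. We may assume that a
variable of sort $w$ occurs in some constraint. Split it into variables
$v_1,\dots,v_n$, one for each occurrence. The resulting instance $K^\circ$ is
$W$-good. Let $B$ be the domain of $w$ in $Y'$. Let $Q'\subseteq B^n$ consist
of the labellings of $v_1,\dots,v_n$ that extend to solutions of $K^\circ$.
Define $Q\subseteq B^n$ in the same way, using the domains and relations of $Y$
for the extension. Then $Q'$ absorbs $Q$, and $Q$ contains all constant tuples
of $B^n$.

Consider a tree of constraints with the relation $Q'$. Replace each constraint
by a copy of $K^\circ$ and, for each sort in $W$, identify the variables of
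that sort. The result is $W$-good, so the tree has a solution. By
Lemma~\ref{lem:tree}, there is a non-empty $B'\subseteq B$, closed under $u$,
such that $Q'\cap(B')^n$ projects onto $B'$ in every coordinate.
Theorem~\ref{thm:diag}, applied on $B'$, gives a constant tuple in $Q'$. Hence
$K$ has a solution.
\end{proof}

\begin{lemma}\label{lem:pin}
Let $Y$ be a consistent instance with an NU polymorphism. For each variable
$w$, let $Z_w$ be either a single label or the whole domain $A_w$. If every
$Y$-tree has a solution with labels in $Z$, then so does $Y$.
\end{lemma}

\begin{proof}
Let $u$ be the NU polymorphism and $k$ its arity. Each $Z_w$ absorbs $A_w$.
Since $Y$ is arc consistent, the replacements in Lemma~\ref{lem:tree} preserve
this property. We may therefore choose a minimal family of non-empty absorbing
sets $B_w\subseteq Z_w$ such that $Y'=Y[B]$ is arc consistent. The relations of
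$Y'$ absorb those of $Y$. By Theorem~\ref{thm:kozik}, it is enough to show that
$Y'$ is consistent.

We first show that $Np$ is reflexive in $Y'$ for every closed pattern $p$, say
at $w$. Let $P$ and $P'$ be the sets of pairs of end labels of the realisations
of $Np$ in $Y$ and $Y'$, respectively. Then $P$ is reflexive and $P'$ absorbs
$P$, so $F=\{a\mid(a,a)\in P'\}$ absorbs $A_w$. Take any $Y$-tree and add the
constraint $P(v,v)$ at each variable $v$ of sort $w$. Every label still occurs
in a solution. By Lemma~\ref{lem:absorb}, there is a solution that uses the
domains and relations of $Y'$ together with $P'$. Hence Lemma~\ref{lem:tree}
applies to the family $B$ with $B_w$ replaced by $F$. By minimality, $F=B_w$.

Now let $p,q$ be closed patterns at $w$ and let $a\in B_w$. Put $r=N(p+q)$ and
$r'=N(q+p)$. Since $r+p=p+r'$, for $1\le j\le k$ we have
\[
2kr+p\ =\ (2j-2)r+(r+p)+(2k-2j+1)r'.
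\]
Realise each of the three parts from $a$ to $a$, the outer parts in $Y'$ and
the middle part in $Y$. The middle parts for different $j$ occupy disjoint sets
of steps. Applying $u$ to these $k$ realisations therefore gives a realisation
of $2kN(p+q)+p$ in $Y'$ from $a$ to $a$.
\end{proof}

Let $K$ be an $X$-instance with distinct variables $v,v'$ of the same sort $x$.
For $S\subseteq\sol(K)$, let $\mathcal{G}(S)$ be the bipartite multigraph on a
left and a right copy of $A_x$ that has, for each $\rho\in S$, an edge from
$\rho(v)$ on the left to $\rho(v')$ on the right. The next proof uses the
reduction to trees with few leaves from~\cite{BKW12}.

\begin{lemma}\label{lem:link}
Let $X$ be a consistent instance with an NU polymorphism, and let $K,v,v'$ be
as above. Suppose that $\tau,\tau'\in\sol(K)$ and $\tau(v)=\tau'(v')=a$. Then
the two copies of $a$ are connected in $\mathcal{G}(\sol(K))$.
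\end{lemma}

\begin{proof}
Let $k$ be the arity of the NU polymorphism and let $n$ be a large odd number.
Form a chain $Y$ of $n$ copies of $K$ with \emph{junctions} $z_0,\dots,z_n$.
The $j$th copy contains $z_{j-1}$ and $z_j$, with the even-indexed one in the
role of $v$ and the other in the role of $v'$. The copies are otherwise
disjoint. As an $X$-instance, $Y$ is consistent. Using $\tau$ on every copy
gives a solution to $Y$, again denoted by $\tau$, and likewise for $\tau'$.

We need a solution to $Y$ with $z_0=z_n=a$. By Lemma~\ref{lem:pin}, it suffices
to solve an arbitrary $Y$-tree with all copies of $z_0$ and $z_n$ pinned to
$a$. By the Baker-Pixley theorem, we may assume that at most $k-1$ of these
copies are pinned. Consider the subtree of the incidence tree that they span.
By arc consistency, it is enough to choose compatible labels and tuples on this
subtree. Mark the pinned nodes and the nodes of degree at least three in the
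subtree. There are at most $2k$ marked nodes, and the subtree consists of
internally disjoint paths between them.

Each node of the tree lies over a variable or a constraint of $Y$. If $n$ is
large enough in terms of $k$ and $|A_x|$, then there are $2^{|A_x|+1}+2$
consecutive copies of $K$ over which no marked node lies. Assign the marked
nodes before this interval according to $\tau$, and those after it according to
$\tau'$. This respects the pins. A path with both ends on the same side can be
filled in by $\tau$ or by $\tau'$.

A path from the first side to the second passes over all junctions of the
interval. Consider its first visit to each of them; these visits occur in
order. Follow $\tau$ up to the first visit to an even junction of the interval.
From there on, let $P_j$ be the set of labels that can be reached along the
path at the first visit to $z_j$. Then $\tau(z_j)\in P_j$. By the pigeonhole
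principle, $P_j=P_{j'}$ for some even $j<j'$. The parts of the path from $z_j$
to $z_{j+1}$ and from $z_{j+1}$ to $z_{j'}$ project to closed patterns $p$ and
$q$ at $x$ in $X$. We have $P_j+p+q=P_j$ and $a\in P_j$, so
Lemma~\ref{lem:N} gives
\[
a\in\{a\}+N(p+q)+p\ \subseteq\ P_j+p\ =\ P_{j+1}.
\]
As $\tau'(z_{j+1})=a$, the rest of the path can be filled in by $\tau'$.
\end{proof}

\subsection{Proof of the Main Theorem}

We need a criterion for the support of a BLP solution to be consistent. The
argument is adapted from~\cite{BK16}.

Let $J$ be the support of a BLP solution with marginals $\mu_x$. Let $p$ be a
pattern from $x$ to $y$ in $J$, and let $B$ be a set of labels of $x$ in $J$.
For a single step, the event that the first label lies in $B$ is contained in
the event that the second lies in $B+p$. By induction,
$\mu_x(B)\le\mu_y(B+p)$ for every $p$. Call $B$ \emph{tight} for $p$ if
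equality holds. In that case the two events coincide at every step, so a
realisation of $p$ starts in $B$ if, and only if, it ends in $B+p$.

\begin{lemma}\label{lem:tight}
Suppose that $B+p=B$ whenever $p$ is a closed pattern in $J$ and $B$ is tight
for $p$. Then $J$ is consistent.
\end{lemma}

\begin{proof}
The marginal conditions make $J$ arc consistent. Let $p,q$ be closed patterns
at $x$, let $a$ be a label of $x$, and put $B=\{a\}+N(p+q)$. Then
$B+N(p+q)=B$. Hence $B$ is tight for $N(p+q)$, and also for its prefix $p$.
Some realisation of $N(p+q)$ starts at $a$, and it ends in $B$, so $a\in B$.
Therefore $a\in B=B+p=\{a\}+N(p+q)+p$.
\end{proof}

We prove Theorem~\ref{thm:main} in a form that allows the operations to depend
on the variable.

\begin{theorem}\label{thm:lifted}
Let $X$ be a consistent subinstance of $I$ such that $\supp(L(I,X))$ satisfies
the BWC. Then $X$ has a solution $\sigma$ with $I(\sigma)=\blp(I,X)$.
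\end{theorem}

\begin{proof}
By Lemma~\ref{lem:core}, we may assume that $L=L(I,X)$ is a core. Then $X$ has
a solution by Theorem~\ref{thm:kozik}, and an NU polymorphism by
Proposition~\ref{prop:nu}. Let $\lambda$ be a rational optimal BLP solution,
with common denominator $\ell$.

\medskip\noindent\emph{Step 1: a symmetric instance.}
Let $H$ be the symmetric group on $\{1,\dots,\ell\}$. Choose tuples
$\tup{a}_x\in A_x^\ell$ with empirical distributions $\mu_x$, and lists
$\tup{t}_{i,1},\dots,\tup{t}_{i,\ell}\in R_i$ with empirical distributions
$\lambda_i$. By the marginal conditions, there are $\pi_{i,j}\in H$ with
$\tup{t}_{i,l}[j]=\tup{a}_{\tup{x}_i[j]}[\pi_{i,j}(l)]$ for all $l$.

Define an $L$-instance $K$ on the variables $V\times H$, where $(x,h)$ has sort
$x$. For each $i$ and $h\in H$, it has a copy of the $i$th constraint, of weight
one, whose $j$th variable is $(\tup{x}_i[j],\pi_{i,j}h)$. Right multiplication
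by $g\in H$ permutes the constraints. Thus the \emph{translate}
$\tau^g(x,h)=\tau(x,hg)$ of a solution $\tau$ is a solution of the same cost.

Averaging any $\tau\in\sol(K)$ over $h$ gives a BLP solution $\lambda^\tau$ in
$X$, whose cost is that of $\tau$ divided by $|H|$. The solution
$(x,h)\mapsto\tup{a}_x[h(1)]$ gives $\lambda$. Hence $\lambda^\tau$ is optimal
for every $\tau\in\opt(K)$.

Call $\Phi\colon\sol(K)\to\mathbb{Q}$ \emph{admissible} if it is invariant
under translation and improved by every fractional polymorphism of $L$. The
cost function of $K$ is admissible. Among the admissible functions whose
minimisers all lie in $\opt(K)$, choose $\Phi$ with the fewest minimisers. Let
$O$ be its set of minimisers, and normalise so that $\Phi=0$ on $O$. The set
$O$ is closed under translation and under $\supp(L)$.

Every admissible $\Psi$ is constant on $O$. Indeed, for small rational
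$\varepsilon>0$, the function $\Phi+\varepsilon\Psi$ is admissible, and its
minimisers are the minimisers of $\Psi$ within $O$.

\medskip\noindent\emph{Step 2: a secondary objective.}
Fix distinct variables $v=(x,1)$ and $v'=(x,g)$. We claim that, for every
$\tau\in O$, the two copies of $\tau(v)$ are connected in $\mathcal{G}(O)$.

Give the edge $\rho$ of $\mathcal{G}(\sol(K))$ the length $\Phi(\rho)\ge0$. Fix
an odd $n\ge2|A_x|$. Let $\delta(a,b)$ be the least length of a walk with
exactly $n$ edges from $a$ on the left to $b$ on the right, or $\infty$ if
there is none. A path can be padded by traversing one of its edges repeatedly.
Hence $\delta(a,b)$ is finite exactly when these two vertices are connected in
$\mathcal{G}(\sol(K))$, and zero exactly when they are connected in
$\mathcal{G}(O)$. Applying a polymorphism edge by edge to walks with $n$ edges
gives another such walk. Therefore $\delta$ is improved by every fractional
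polymorphism of $L$.

For $\rho\in\sol(K)$, put
\[
\Psi(\rho)=\sum_{h\in H}\delta(\rho(x,h),\rho(x,h)).
\]
Each label $\rho(x,h)$ is the value at $v$ of one translate of $\rho$ and the
value at $v'$ of another. By Lemma~\ref{lem:link}, $\Psi$ is finite. It is thus
admissible, and so it is constant on $O$.

Let $\tau\in O$, and put $\tau_j=\tau^{g^j}$ and $a_j=\tau_j(v)$ for $j\ge0$.
Then $\tau_j(v')=a_{j+1}$, so $\delta(a_j,a_{j+1})=0$. Since each
$\delta(a_j,a_j)$ is finite, both copies of all the $a_j$ lie in one component
of $\mathcal{G}(\sol(K))$. Hence there is a finite $\beta$ with
$\delta(a_j,a_{j'})\le\beta$ for all $j,j'$.

Take an $m$-ary $\omega$ from Lemma~\ref{lem:cyclic} and apply it to
$\tau_0,\dots,\tau_{m-1}$. The outcomes lie in $O$, so~(\ref{eq:fpol}) holds
with equality for $\Psi$. It therefore holds with equality for each summand of
$\Psi$. Using the summand of $v$, and then cyclicity, we obtain
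\begin{align*}
\frac1m\sum_{j=0}^{m-1}\delta(a_j,a_j)
&=\E_{f\sim\omega}\delta\bigl(f(a_0,\dots,a_{m-1}),f(a_0,\dots,a_{m-1})\bigr)\\
&=\E_{f\sim\omega}\delta\bigl(f(a_0,\dots,a_{m-1}),f(a_1,\dots,a_{m-1},a_0)\bigr)\\
&\le\frac1m\Bigl(\sum_{j=0}^{m-2}\delta(a_j,a_{j+1})+\delta(a_{m-1},a_0)\Bigr)
\ \le\ \frac{\beta}{m}.
\end{align*}
We have $a_j=a_0$ whenever $|H|$ divides $j$, so the left-hand side is at least
$\delta(a_0,a_0)/|H|$. Since $m$ can be arbitrarily large,
$\delta(a_0,a_0)=0$. This proves the claim.

\medskip\noindent\emph{Step 3: a consistent optimal support.}
The average of the $\lambda^\tau$ over $\tau\in O$ is an optimal BLP solution.
Let $J$ be its support. By translation invariance, the domain of $x$ in $J$ is
the projection of $O$ to $(x,1)$, and the $i$th relation of $J$ is the
projection of $O$ to any one copy of the $i$th constraint. Hence $J$ is
preserved by $C$.

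Let $p$ be a closed pattern at $x$ in $J$, and let $B$ be tight for $p$. Each
variable of $K$ of sort $\tup{x}_i[j]$ occupies position $j$ in exactly one
copy of the $i$th constraint. Thus $p$ lifts to a pattern in $K$ from $v=(x,1)$
to some $v'=(x,g)$. Every $\rho\in O$ gives a realisation of $p$ in $J$ from
$\rho(v)$ to $\rho(v')$. By tightness,
\[
\rho(v)\in B\iff\rho(v')\in B+p\qquad\text{for all }\rho\in O.
\]
If $v=v'$, this says that $B=B+p$. Otherwise, it says that $B$ on the left and
$B+p$ on the right form a union of components of $\mathcal{G}(O)$, and Step~2
gives $B=B+p$.

By Lemma~\ref{lem:tight}, $J$ is consistent. It has a solution $\sigma$ by
Theorem~\ref{thm:kozik}, and $I(\sigma)=\blp(I,X)$ by Lemma~\ref{lem:slack}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X^+$ be obtained by closing all domains and relations of $X$ under
$\supp(\Gamma)$. This is an arc consistent subinstance of $I$. Applying
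operations to realisations shows that every pattern that is reflexive in $X$ is
reflexive in $X^+$. By Lemma~\ref{lem:N}, $X^+$ is consistent. The fractional
polymorphisms of $\Gamma$ restrict to fractional polymorphisms of $L(I,X^+)$,
so Theorem~\ref{thm:lifted} applies. Hence $I$ has a feasible assignment, and
\[
\min(I)\le\blp(I,X^+)\le\blp(I,X).
\]
If all feasible assignments are solutions to $X$, then an optimal one is a BLP
solution in $X$, which gives the reverse inequality.
\end{proof}

\section{Consequences for Known Relaxations}

We now apply Theorem~\ref{thm:main} to propagation algorithms and to
semidefinite programming.

\subsection{Propagation Followed by the Basic LP}

A union of cycle-consistent subinstances of $I$ is cycle-consistent. If there
is any such subinstance, let $X_I$ be the largest one. Every feasible
assignment forms a cycle-consistent subinstance, and so is a solution to $X_I$.

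For fixed $D$, the instance $X_I$ can be found in polynomial time. Start with
all labels and all feasible tuples. Repeatedly delete, together with the tuples
that use it, a label $a$ that violates arc consistency or has $a\notin\{a\}+p$
for some closed pattern $p$. The latter test is a reachability problem on pairs
consisting of a variable and a subset of $D$. If a domain becomes empty, then
$X_I$ does not exist, and we put $\blp(I,X_I)=\infty$.

An instance is \emph{singleton arc consistent} if, for every variable $x$ and
label $a\in A_x$, it has an arc consistent restriction in which the domain of
$x$ is $\{a\}$. Following a closed pattern inside this restriction shows that
such an instance is cycle-consistent. Theorem~\ref{thm:main} gives the
following.

\begin{corollary}\label{cor:alg}
Suppose that $\supp(\Gamma)$ satisfies the BWC, and let $I$ be an instance of
$\VCSP(\Gamma)$. Then $\min(I)=\blp(I,X_I)$. The same holds with $X_I$ replaced
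by the largest singleton arc consistent subinstance of $I$.
\end{corollary}

Arc consistency cannot be used instead, even if it decides feasibility.

\begin{example}\label{ex:swap}
Let $D=\{-1,0,1\}$. Let $\Gamma$ consist of the hard constraint $y=-x$ and the
unary cost $\eta$ with $\eta(0)=1$ and $\eta(\pm1)=0$. For $j=1,2,3$, let the
ternary operation $f_j$ return $0$ if at least $j$ of its arguments are $0$.
Otherwise, let it return the most frequent non-zero argument, choosing the
first in case of a tie. These operations commute with negation, and together
they output as many zeros as there are among the arguments. Their uniform
distribution is therefore a fractional polymorphism. Since $f_2$ is an NU
operation, $\supp(\Gamma)$ satisfies the BWC.

The hard constraint is preserved by the semilattice operation that maps
distinct labels to $0$. Hence arc consistency decides feasibility, even in the
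presence of constants. Now impose $y=-x$ on the edges of a triangle and $\eta$
on its vertices. This instance is arc consistent. Its only feasible assignment
is all-zero and costs $3$, whereas the uniform distribution on $\pm1$ gives a
BLP solution of cost $0$.
\end{example}

\subsection{The Basic SDP}

The \emph{basic SDP} of $I$~\cite{Raghavendra08} minimises the cost of a BLP
solution on the feasible tuples, subject to the existence of real vectors
$\tup{u}_{x,a}$, for $x\in V$ and $a\in D$, such that
\[
\langle\tup{u}_{\tup{x}_i[j],a},\tup{u}_{\tup{x}_i[j'],b}\rangle
=\Pr_{\tup{t}\sim\lambda_i}\bigl[\tup{t}[j]=a,\ \tup{t}[j']=b\bigr]
\qquad\text{for all }i,j,j',a,b.
\]
The relaxation SA$(2,3)$ has a distribution on the feasible labellings of each
scope, and one on the labellings of each set of at most three variables. These
must have the same marginals on common sets of at most two variables. A
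relaxation is \emph{exact} for $\Gamma$ if its value is $\min(I)$ for every
instance $I$ of $\VCSP(\Gamma)$.

\begin{theorem}\label{thm:char}
For a finite valued constraint language $\Gamma$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\supp(\Gamma)$ satisfies the BWC.
\item $\min(I)\le\blp(I,X)$ for every instance $I$ of $\VCSP(\Gamma)$ and every
consistent subinstance $X$.
\item $\min(I)=\blp(I,X_I)$ for every instance $I$ of $\VCSP(\Gamma)$.
\item The basic SDP is exact for $\Gamma$.
\item SA$(2,3)$ is exact for $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} shows that (i) implies (ii). Since $X_I$ retains all
feasible assignments, (ii) implies (iii).

Assume (iii), and take a solution to SA$(2,3)$. The BLP solution that it
induces has a cycle-consistent support. To see this, follow a closed pattern
from a label $a$ at $x$. Maintain that the current label, together with $x=a$,
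has positive probability. The distribution on $x$ and the two variables of the
next step provides a next label with the same property. The pair of labels on
that step extends to a tuple of positive probability. On returning to $x$, the
label must be $a$. The support is thus contained in $X_I$, and (v) follows.

Assume (ii), and let $J$ be the support of a solution to the basic SDP. Write
$\tup{u}_{x,B}=\sum_{a\in B}\tup{u}_{x,a}$. We argue as in~\cite{BK16}. If $B$
is tight for a step $p$ from $x$ to $y$, then
$\|\tup{u}_{x,B}-\tup{u}_{y,B+p}\|^2$ is the probability of the symmetric
difference of two events that coincide, so it is zero. By induction,
$\tup{u}_{x,B}=\tup{u}_{x,B+p}$ whenever $B$ is tight for a closed pattern $p$
at $x$. The squared distance between these vectors is the $\mu_x$-measure of
the symmetric difference of $B$ and $B+p$. Hence $B=B+p$, and $J$ is consistent
by Lemma~\ref{lem:tight}. The cost of the SDP solution is therefore at least
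$\blp(I,J)\ge\min(I)$, which proves (iv).

Finally, (v) implies (i) by~\cite[Theorem~3.3]{TZ17}. For finite $\Gamma$, a
constant level of the Lasserre hierarchy is at least as tight as the basic SDP.
By~\cite{TZ18}, no constant level is exact when $\supp(\Gamma)$ violates the
BWC. Thus (iv) implies (i).
\end{proof}

\section{Conclusions}

For valued constraint languages satisfying the BWC, feasibility and
optimisation can be handled one after the other, the first by local propagation
and the second by the basic LP. Any relaxation that strengthens the BLP and
whose solutions have $pq$-consistent supports is exact for all of these
languages.

Our results require every hard constraint to be satisfied. For ordinary CSPs of
bounded width, the basic SDP also tolerates a small fraction of violated
constraints~\cite{BK16}. Our proof uses exact optimality and does not give the
corresponding statement for valued CSPs.

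\begin{problem}
Let $\Gamma$ be finite and suppose that $\supp(\Gamma)$ satisfies the BWC.
Consider instances with weights summing to one that have an assignment
violating constraints of weight at most $\varepsilon$ and costing at most $c$
on the rest. Can one find, in polynomial time, an assignment that violates
weight at most $g(\varepsilon)$ and costs at most $c+g(\varepsilon)$ on the
rest, where $g(\varepsilon)\to0$ as $\varepsilon\to0$?
\end{problem}

\end{document}
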